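# Exact growth laws for the Gross-Pitaevski map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gross-Pitaevski map alternates free Schrödinger motion on the circle with a cubic phase kick of strength $\alpha$. Simulations and mean-field arguments assign it the maximal Lyapunov exponent $\Lambda=\frac12\log(1+\alpha^2/\pi^2)$. Here the infinite-dimensional map is analyzed rigorously on typical states of large bandwidth, for a number of kicks that diverges with the bandwidth. Energy and typical perturbations follow the predicted law, and the whole momentum distribution is given by a branching process. However, $\Lambda$ is not the maximal rate: explicit perturbations grow at the strictly larger rate $\operatorname{arcsinh}(|\alpha|/\pi)$. A lower bound on instability is also proved for every finite-energy orbit and all times.

## I. Introduction

Kicking the interaction of a condensate on a ring leads to the Gross-Pitaevski (GP) map

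$$\psi\ \longmapsto\ e^{i\alpha|R\psi|^2}R\psi,\qquad R=\exp\Big(\frac{i\tau}{2}\frac{d^2}{d\theta^2}\Big),\qquad \int_0^{2\pi}|\psi|^2d\theta=1 .$$

Exponential growth of energy was reported in [1], with an additional kicking potential, and in [2]. Guarneri [3] identified the growth rate with a Lyapunov exponent (LE) and computed the LEs of plane waves exactly. For finite-dimensional approximations, assuming ergodicity and a mean-field decoupling, he obtained

$$\Lambda=\tfrac12\log(1+\alpha^2/\pi^2)\tag{1}$$

for the maximal LE, in agreement with [2]. He conjectured that such exponents reflect the infinite-dimensional dynamics. Later work [4] confirmed (1) numerically. These derivations are heuristic, and I know of no earlier proof.

The present paper treats the infinite-dimensional map, with no statistical assumption on the dynamics. Sections III and IV concern typical states of bandwidth $n$, up to time $(\log n)^{1/4}$. There (1) is proved, with errors that are a negative power of $n$, and the momentum distribution is determined. The same states are shown to have perturbations that grow at the rate

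$$\Lambda_*=\operatorname{arcsinh}(|\alpha|/\pi)>\Lambda .\tag{2}$$

At weak coupling $\Lambda_*$ is linear in $|\alpha|$, while $\Lambda$ is quadratic, so (1) misses the maximal rate by an arbitrarily large factor. Section V concerns infinite times. It extends the instability of plane waves found in [3] to every finite-energy orbit whose density does not concentrate. Resonant periods are considered in Sec. VI.

Several ingredients come from elsewhere. Gaussian descriptions of nonlinear iterations are known as state evolution; see [5] for deterministic matrices. The method used here rests on Chatterjee's second-order Poincaré inequality [6]. The effect of a single kick on the coherence of a Gaussian field is known in optics [7]. The mechanism behind (2) is a discrete-time relative of the modulational instability of incoherent waves [8]. Section V uses Herman's idea of extracting an extreme Fourier coefficient [9], and a Baire argument of the kind used in [10].

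## II. Basic properties

Put $u=\sqrt{2\pi}\,\psi$ and $a=\alpha/2\pi\neq0$. Let $\langle\cdot\rangle$ be the average over the circle, $\|u\|^2=\langle|u|^2\rangle$, and $E(u)=\frac12\|u'\|^2$ the energy. The map becomes

$$u_{t+1}=f(Ru_t),\qquad f(z)=e^{ia|z|^2}z,$$

and $e^{2\Lambda}=1+4a^2$, $\sinh\Lambda_*=2|a|$. Except in Sec. VI, $\tau/2\pi$ is irrational. The following facts will be used.

1. The map preserves $\|u\|$, is continuous in $H^1$, and commutes with translations and constant phase factors.

2. The variation equation is $w_{t+1}=Df(Ru_t)Rw_t$, where
$$Df(z)w=e^{ia|z|^2}\big[(1+ia|z|^2)w+iaz^2\bar w\big].\tag{3}$$
For $u_0\in H^1$ it defines bounded real-linear operators $\mathcal T^t:w_0\mapsto w_t$ in $L^2$. As noted in [3], $u_t'=\mathcal T^tu_0'$.

3. By Weyl's equidistribution theorem, for each real $\omega$ there are integers $K_j\to\infty$ with $K_j\tau\to0$ and $K_j^2\tau/2\to\omega$ modulo $2\pi$.

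Let $c_j=\sqrt2\cos K_j\theta$. Define $\mathcal T_\omega^t$ like $\mathcal T^t$, but from the twisted equation $w_{t+1}=Df(Ru_t)e^{-i\omega}Rw_t$.

**Lemma 1.** *Fix $u_0\in H^1$ and $t$, and let $j\to\infty$.*

*(a) For $w\in L^2$, $\|\mathcal T^t(c_jw)\|\to\|\mathcal T^t_\omega w\|$. In particular $\|\mathcal T^t\|\ge\|\mathcal T_\omega^t\|$.*

*(b) For $w\in H^1$, the data $u_0^{(j)}=u_0+\sqrt2K_j^{-1}\sin(K_j\theta)\,w$ satisfy*

$$\|u_0^{(j)}-u_0\|_{H^1}\to\|w\|,\qquad E(u_t^{(j)})\to E(u_t)+\tfrac12\|\mathcal T_\omega^tw\|^2 .$$

*If $\|u_0\|=1$, this remains true after normalizing $u_0^{(j)}$.*

*Proof.* One has $R(e^{\pm iK\theta}w)=e^{-i\tau K^2/2}e^{\pm iK\theta}(Rw)(\theta\mp K\tau)$. Hence $R(c_jw)-c_je^{-i\omega}Rw\to0$ in $L^2$. Since (3) commutes with multiplication by real functions, induction gives $\mathcal T^t(c_jw)-c_j\mathcal T_\omega^tw\to0$. By the Riemann-Lebesgue lemma, $\|c_jy\|\to\|y\|$ and $c_jy\to0$ weakly, for every $y\in L^2$. This proves (a).

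In (b) the data are bounded in $H^1$ and converge in $L^2$, and the same then holds at each later time. By interpolation $Ru_s^{(j)}\to Ru_s$ uniformly, so the tangent maps converge in operator norm. Property 2 gives $(u_t^{(j)})'=u_t'+c_j\mathcal T^t_\omega w+o(1)$ in $L^2$, and the claim follows. Normalization multiplies the data by $1+o(1)$, which changes nothing. ∎

## III. Lyapunov exponents

Let $V_n$ be the span of the $e^{ik\theta}$ with $|k|\le n$. Fix $\kappa\in(0,1]$. Call $n$ *admissible* if $\tau/2\pi$ has a continued fraction denominator $q$ with $n^\kappa\le q\le n$. Every irrational has infinitely many admissible $n$. For a Diophantine number all large $n$ are admissible if $\kappa$ is small enough; for the golden ratio any $\kappa<1$ will do. Set

$$T=\lfloor(\log n)^{1/4}\rfloor,\qquad \varepsilon=n^{-\kappa/3},\qquad \Phi(x)=\frac{x}{[1+a^2(1-x^2)]^2}.$$

**Theorem 1.** *Let $n$ be admissible and large enough. Let $u_0,w_0$ be independent and uniformly distributed on the unit sphere of $V_n$. Each of the following holds with probability at least $1-1/n$, simultaneously for all $t\le T$.*

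*(i) Energy and typical perturbations obey*

$$\Big|e^{-2\Lambda t}\frac{E(u_t)}{E(u_0)}-1\Big|\le\varepsilon,\qquad \Big|e^{-2\Lambda t}\|\mathcal T^tw_0\|^2-1\Big|\le\varepsilon .$$

*The second estimate also holds for the map discretized on $2n+1$ grid points, as in [3].*

*(ii) For any given $\eta$, with $\Phi^{\circ t}$ the $t$-th iterate,*

$$\Big|\sum_k|\hat u_t(k)|^2e^{ik\eta}-\Phi^{\circ t}(x_\eta)\Big|\le\varepsilon,\qquad x_\eta=\frac1{2n+1}\sum_{|k|\le n}\cos k\eta .$$

*(iii) For $\omega=\arctan2a$ and a unit complex number $\beta$ depending only on $a$,*

$$1-\varepsilon\ \le\ e^{-2\Lambda_*t}\lim_{j\to\infty}\|\mathcal T^t(c_j\beta u_0)\|^2\ \le\ 2 .$$

Part (iii) also affects the energy. By Lemma 1(b), there are perturbations of arbitrarily small $L^2$ norm that raise the initial energy by a fraction $\delta^2$, and raise the energy at time $t$ by an amount of order $\delta^2E(u_0)e^{2\Lambda_*t}$.

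Part (ii) shows that the whole wave packet spreads. The function $\Phi$ generates the probabilities $(j+1)a^{2j}(1+a^2)^{-j-2}$ on the odd integers $2j+1$, with mean $\Phi'(1)=e^{2\Lambda}$. Let $\mathcal N_t$ be the Galton-Watson process with this offspring law. There is no extinction and the variance is finite, so $e^{-2\Lambda t}\mathcal N_t\to W>0$ almost surely [11]. Take $\eta=\zeta e^{-\Lambda t}\sqrt3/n$ and let $n,t\to\infty$ with $t\le T$. Then

$$\Phi^{\circ t}(x_\eta)=\mathbb E\,x_\eta^{\mathcal N_t}\to\mathbb E\,e^{-\zeta^2W/2}.$$

Thus the distribution of $k/\sqrt{2E(u_t)}$ under the weights $|\hat u_t(k)|^2$ converges, in probability, to that of $\sqrt W$ times an independent standard normal variable.

The theorem is derived from one statement about two-component fields. Let $F:\mathbb C^2\to\mathbb C^2$ be one of

$$F_1(z,w)=\big(f(z),Df(z)e^{-i\omega}w\big),\qquad F_2(z,w)=\big(f(z),f(w)\big).$$

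Let $g_k$ be independent standard complex Gaussian vectors in $\mathbb C^2$, and $A_k$ fixed matrices of norm at most 2. Put

$$U_0=\frac1{\sqrt{2n+1}}\sum_{|k|\le n}A_kg_ke^{ik\theta},\qquad \Sigma_0=\frac1{2n+1}\sum_{|k|\le n}A_kA_k^*,$$

and assume $(\Sigma_0)_{11}=1$. Define recursively

$$\Sigma_{t+1}=\mathbb E\,F(Z_t)F(Z_t)^*,\tag{4}$$

where $Z_t$ is a centered circular Gaussian vector with covariance $\Sigma_t$.

**Proposition 1.** *Let $\varrho=e^{-(\log n)^{3/2}}$. For large admissible $n$ the following holds with probability at least $1-e^{-\log^2n}$. Every orbit $\hat U_{t+1}=F(R\hat U_t)$ with $\|\hat U_0-U_0\|_{H^1}\le\varrho$ satisfies*

$$|\langle\hat U_t\hat U_t^*\rangle-\Sigma_t|\le n^{o(1)}q^{-1/2}\qquad(t\le T).$$

*The same holds on the grid, with the sup norm in place of the $H^1$ norm.*

*Proof of Theorem 1.* Take $U_0=(u_0,y)$, where $u_0$ is at first the standard Gaussian element of $V_n$. The second component $y$ will be an independent copy of $u_0$, or one of $u_0'/n$, $\beta u_0$, $u_0(\cdot+\eta)$.

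To pass to the sphere, note that $r=\|u_0\|$ is independent of $u_0/r$, and its density exceeds 1 near $r=1$. Condition on $|r-1|\le\varrho/n^2$. The failure probability in Proposition 1 becomes at most $n^2\varrho^{-1}e^{-\log^2n}\le n^{-2}$, and replacing $u_0$ by $u_0/r$ moves $U_0$ by less than $\varrho$. An independent $y$ can be normalized afterwards, by linearity and the case $t=0$. It remains to solve (4).

For $F_1$ write $Z_t=(z,w)$ with $w=\beta_tz+w_\perp$, where $w_\perp$ is independent of $z$ and has variance $\nu_t$. Put $\gamma_t=e^{-i\omega}\beta_t$. Equation (3) gives

$$Df(z)(\gamma_tz)=f(z)\,\big(\gamma_t+2ia|z|^2\operatorname{Re}\gamma_t\big).$$

The moments of $|z|^2$ are $1,2,6,\dots$ at every step, so

$$\beta_{t+1}=\gamma_t+4ia\operatorname{Re}\gamma_t,\qquad \nu_{t+1}=(1+4a^2)\nu_t+8a^2(\operatorname{Re}\gamma_t)^2 .\tag{5}$$

For an independent $y$, and for $y=u_0'/n$, take $\omega=0$. In both cases $\beta_0=0$, hence $\nu_t=e^{2\Lambda t}\nu_0$. This proves (i).

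The first equation in (5) is a linear map of $\mathbb R^2$ with determinant 1 and trace $2\cos\omega+4a\sin\omega$. At $\omega=\arctan2a$ the trace is $2\sqrt{1+4a^2}=2\cosh\Lambda_*$. Let $\beta$ be a unit eigenvector for the eigenvalue $e^{\Lambda_*}$, and take $y=\beta u_0$. Then $|\beta_t|=e^{\Lambda_*t}$ and $\nu_0=0$. Since

$$e^{2\Lambda_*}-e^{2\Lambda}=4a^2+4|a|\sqrt{1+4a^2}\ge12a^2,$$

induction gives $\nu_t\le\frac23e^{2\Lambda_*t}$. Thus $(\Sigma_t)_{22}=|\beta_t|^2+\nu_t$ lies between $e^{2\Lambda_*t}$ and $\frac53e^{2\Lambda_*t}$, and Lemma 1(a) gives (iii).

For (ii) use $F_2$ with $y=u_0(\cdot+\eta)$. Then $\Sigma_0$ has unit diagonal and off-diagonal entries $x_\eta$. Apply the Gaussian integral

$$\mathbb E\,[ZZ^*e^{iZ^*AZ}]=\frac{(1-i\Sigma A)^{-1}\Sigma}{\det(1-i\Sigma A)}$$

with $A=\operatorname{diag}(a,-a)$. It shows that (4) sends a real off-diagonal entry $x$ to $\Phi(x)$. ∎

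## IV. Gaussian statistics

This section proves Proposition 1. The main point is that the tangent propagator remains spread over the circle, although it depends on the orbit. This makes the field at each point almost Gaussian.

### A. Preliminaries

Set

$$M=e^{(\log n)^{1/3}},\qquad N=\lfloor nM^{4T}\rfloor,\qquad p=2\lceil\log^2n\rceil .$$

Constants $C$ depend only on $a$. The symbol $\Theta$ denotes a bound of the form $M^{CT}$, so that $\Theta^{T+1}=n^{o(1)}$. Below, $\|\cdot\|_p$ is the $L^p$ norm in probability, and $\|\cdot\|$ is the $L^2$ norm on the circle. Gaussian moment bounds in (4) give $|\Sigma_t|\le C^{t+1}=M^{o(1)}$.

For smooth functions of a standard real Gaussian vector $g$ with polynomially bounded derivatives, one has [12]

$$\|Y-\mathbb EY\|_p\le C\sqrt p\,\big\|\,|\nabla Y|\,\big\|_p,\tag{6}$$

$$\operatorname{Cov}(Y,Y')=\int_0^1\mathbb E\big[\nabla Y(g^\lambda)\cdot\nabla Y'(g)\big]\,d\lambda .\tag{7}$$

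Here $g^\lambda=\lambda g+\sqrt{1-\lambda^2}\,g'$, and $g'$ is an independent copy of $g$.

A trigonometric polynomial $y$ of degree at most $N$ satisfies $\sup|y|\le\sqrt{2N+1}\,\|y\|$. In one or two variables, Bernstein's inequality bounds $\sup|y|$ by $CN^{2/p}$ times its spatial $L^p$ norm, and $N^{2/p}\le C$. By Fubini, a random polynomial of this kind therefore obeys

$$\big\|\sup|y|\big\|_p\le C\sup\|y(\cdot)\|_p .\tag{8}$$

Let $\Pi$ be the projection onto frequencies $|k|\le N$, and $S=\Pi R$. The operator $S^m$ is convolution with $s_m(x)=\sum_{|k|\le N}e^{-im\tau k^2/2+ikx}$. For $1\le m\le T$, Weyl differencing gives

$$|s_m(x)|^2\le\sum_{|j|\le2NT}\min\Big\{2N+1,\ \frac1{2\operatorname{dist}(j\tau/2\pi,\mathbb Z)}\Big\}.$$

Any $q$ consecutive terms sum to at most $C(N+q\log q)$ [13]. Hence

$$\sup|s_m|\le\Theta\,nq^{-1/2}.\tag{9}$$

Let $\tilde F$ be $F$ times a smooth radial cutoff at scale $M$, equal to 1 for $|Z|\le M$ and to 0 for $|Z|\ge2M$. Its derivatives up to order two are bounded by $M^C$. Consider the truncated orbit

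$$X_0=RU_0,\qquad X_{t+1}=S\tilde F(X_t).$$

Regard it as an $\mathbb R^4$-valued function of the real Gaussian vector $g$ formed from the $g_k$. Put $D_t(x)=D\tilde F(X_t(x))$.

The law of this orbit is invariant under translations and constant phase factors. Thus $X_t(x)$ is centered and circular, and $\tilde\Sigma_t=\mathbb E\,X_t(x)X_t(x)^*$ does not depend on $x$. Likewise $\bar D_t=\mathbb ED_t(x)$ is a constant *complex-linear* matrix, so it commutes with $S$.

The derivative $v_t^h=\partial_hX_t$ in a direction $h$ of $g$-space satisfies

$$\|v_t^h\|\le\Theta n^{-1/2}|h|,\qquad \sup|v_t^h|\le\Theta|h| .\tag{10}$$

### B. The tangent propagator

For $0\le s<t\le T$ define

$$\mathcal K_{t,s}=SD_{t-1}S\cdots D_{s+1}S,\qquad \mathcal K_{s+1,s}=S .$$

Its operator norm is at most $\Theta$. Its kernel has degree at most $N$ in each variable. Let $k_{t,s}=\sup_{x,y}|\mathcal K_{t,s}(x,y)|$.

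**Lemma 2.** $\|k_{t,s}\|_p\le n^{1+o(1)}q^{-1/2}$.

*Proof.* Let $b_m=\max_{t-s\le m}\|k_{t,s}\|_p$, with $b_0=0$. Fix $t-s\le m$. By the product rule,

$$\partial_h\mathcal K_{t,s}=\sum_{s<r<t}\mathcal K_{t,r}(\partial_hD_r)\mathcal K_{r,s}.$$

In each term, bound the kernel of the first factor by $k_{t,r}$, the middle factor in $L^2$ by (10), and the last factor in operator norm. This gives, for every $x$ and $h$,

$$\|\partial_h\mathcal K_{t,s}(x,\cdot)\|\le\Theta n^{-1/2}|h|\sum_{s<r<t}k_{t,r}.\tag{11}$$

It follows that $|\nabla\mathcal K_{t,s}(x,y)|\le\Theta\sum_rk_{t,r}$. By (6) and (8),

$$\big\|\sup|\mathcal K_{t,s}-\mathbb E\mathcal K_{t,s}|\big\|_p\le\Theta b_{m-1}.\tag{12}$$

To estimate the mean, put $\mathcal C_{r,s}(x,y)=\mathbb E[(D_r(x)-\bar D_r)\mathcal K_{r,s}(x,y)]$. Then $\mathbb E\mathcal K_{r+1,s}=\bar D_rS\,\mathbb E\mathcal K_{r,s}+S\mathcal C_{r,s}$, and iteration gives

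$$\mathbb E\mathcal K_{t,s}=\bar D_{t-1}\cdots\bar D_{s+1}S^{t-s}+\sum_{s<r<t}\bar D_{t-1}\cdots\bar D_{r+1}S^{t-r}\mathcal C_{r,s}.\tag{13}$$

By (7), each entry of $\mathcal C_{r,s}(x,y)$ is a finite sum of averages of entries of $\partial_h\mathcal K_{r,s}(x,y)$. Here $h$ is the gradient of an entry of $D_r(x)$, evaluated at $g^\lambda$. This direction does not depend on $y$, and $|h|\le\Theta$. Therefore (11) and Minkowski's inequality yield

$$\|\mathcal C_{r,s}(x,\cdot)\|\le\Theta n^{-1/2}b_{m-1}.$$

By translation invariance $\mathcal C_{r,s}$ depends only on $x-y$, so its columns obey the same bound. Since $\|s_{t-r}\|=\sqrt{2N+1}$, the kernel of $S^{t-r}\mathcal C_{r,s}$ is bounded by $\Theta b_{m-1}$. Combining (9), (12) and (13),

$$b_m\le\Theta\,(nq^{-1/2}+b_{m-1}).$$

At most $T$ iterations prove the lemma. ∎

### C. The field at one point

Since $X_0$ is linear in $g$,

$$\partial_h\partial_{h'}X_t(x)=\sum_{0\le r<t}\Big\langle\mathcal K_{t,r}(x,\cdot)\,D^2\tilde F(X_r)[v_r^h,v_r^{h'}]\Big\rangle .$$

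By (10), the Hessian of $Y=X_t(x)$ has operator norm at most $\Theta n^{-1}\sum_rk_{t,r}$. Define

$$\Gamma_{ij}=\int_0^1\nabla Y_i(g^\lambda)\cdot\nabla Y_j(g)\,d\lambda .$$

Formula (7) gives $\mathbb E\Gamma=\operatorname{Cov}Y$ and

$$\mathbb E[Y_i\,\phi(Y)]=\sum_j\mathbb E[\Gamma_{ij}\,\partial_j\phi(Y)].\tag{14}$$

Each term in the gradient of $\Gamma$ with respect to $(g,g')$ is a Hessian applied to a gradient of size at most $\Theta$. Hence (6) and Lemma 2 imply

$$\|\Gamma-\mathbb E\Gamma\|_p\le\sigma,\qquad \sigma=n^{o(1)}q^{-1/2},$$

where we may take $\sigma\ge n^{-1/2}$.

Let $d_t=|\tilde\Sigma_t-\Sigma_t|$, and take $Z_t$ independent of $g,g'$. Differentiate $\mathbb E\phi(\sqrt\lambda\,Y+\sqrt{1-\lambda}\,Z_t)$ in $\lambda$, using (14) and Gaussian integration by parts. The result is

$$|\mathbb E\phi(Y)-\mathbb E\phi(Z_t)|\le C\sup|D^2\phi|\,(\sigma+d_t).\tag{15}$$

Taking $\phi=Y_i^{p-1}$ in (14) and applying Hölder's inequality gives $\|Y_i\|_p^2\le p\|\Gamma_{ii}\|_p$. If $d_t\le1$, then (8) and Markov's inequality imply

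$$\big\|\sup|X_t|\big\|_p\le CM^{1/2},\qquad \mathbb P\big(\sup|X_t|>M/2\big)\le e^{-p}.\tag{16}$$

### D. Removing the cutoffs

Truncate the exponential series in $F$ at order $\lceil M^3\rceil$. This gives a polynomial map $P$ in $Z,\bar Z$, of degree at most $M^4$, with $|F-P|+|DF-DP|\le e^{-M^2}$ on $|Z|\le M$. Suppose $y,\tilde y$ are bounded by $M$ and $y$ has degree at most $N$. Then $\|y\|_{H^1}\le CNM$, so

$$\|F(\tilde y)-F(y)\|_{H^1}\le n^2\|\tilde y-y\|_{H^1},\qquad \|F(y)-P(y)\|_{H^1}\le n^2e^{-M^2}.\tag{17}$$

Define $y_0=X_0$ and $y_{s+1}=RP(y_s)$. For $s<T$ the degree of $P(y_s)$ is at most $nM^{4(s+1)}$, so $y_{s+1}=SP(y_s)$.

Let $\Omega_t$ be the event that $\sup|X_s|\le M/2$ for all $s\le t$. On $\Omega_t$, for $s\le t$ and $s<T$, (17) gives inductively

$$\|X_{s+1}-y_{s+1}\|_{H^1}\le\|F(X_s)-P(y_s)\|_{H^1}\le(2n^2)^{s+1}e^{-M^2}\le e^{-M}.$$

This keeps $y_s$ bounded by $M$, as the induction requires. It also shows that

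$$\|(1-\Pi)F(X_s)\|_{H^1}\le e^{-M}.\tag{18}$$

We now estimate $d_t$, starting from $d_0=0$. Assume $d_s\le1$ for $s\le t<T$. By unitarity of $R$,

$$\tilde\Sigma_{t+1}=\mathbb E\big\langle\Pi\tilde F(X_t)\,(\Pi\tilde F(X_t))^*\big\rangle .$$

By (16) and (18), dropping $\Pi$ costs at most $e^{-2M}+M^C(T+1)e^{-p}\le\sigma$. Apply (15) to the entries of $\tilde F\tilde F^*$. Replacing $\tilde F(Z_t)$ by $F(Z_t)$ then costs at most $e^{-M}$, by the Gaussian tail bound. Therefore

$$d_{t+1}\le M^C(d_t+\sigma).$$

So $d_t\le\Theta\sigma\le1$ for all $t\le T$, which closes the induction.

The gradient of $\langle X_tX_t^*\rangle$ is at most $\Theta n^{-1/2}\|X_t\|$. Use (6), (16) and Markov's inequality. Outside an event of probability $CTe^{-p}\le e^{-\log^2n}$, the event $\Omega_T$ occurs and

$$|\langle X_tX_t^*\rangle-\Sigma_t|\le n^{o(1)}q^{-1/2}\qquad(t\le T).$$

Finally let $\hat X_t=R\hat U_t$ for a true orbit as in the proposition. On $\Omega_T$, (17) and (18) give

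$$\|\hat X_{t+1}-X_{t+1}\|_{H^1}\le n^2\|\hat X_t-X_t\|_{H^1}+e^{-M}.$$

The distance thus stays below $(2n^2)^T\varrho\le n^{-2}$, which also keeps $\hat X_t$ bounded by $M$. Since $\langle\hat X_t\hat X_t^*\rangle=\langle\hat U_t\hat U_t^*\rangle$, the assertion follows.

On the grid, take $N=n$ and $\Pi=1$, and use grid averages and grid translations. Estimates (8) and (9) remain valid, and (18) is trivial. The last comparison holds in the sup norm, in which $R$ has norm at most $\sqrt{2n+1}$. All other steps are unchanged. ∎

## V. Arbitrary orbits

The results of this section involve no randomness and no restriction on time. For $u_0\in H^1$ with $\|u_0\|=1$, define

$$\Lambda_{\max}(u_0)=\limsup_{t\to\infty}\frac1t\log\|\mathcal T^t\|,\qquad H_t=\frac12\sum_{s=1}^t\big\langle\log(1+a^2|u_s|^4)\big\rangle .$$

**Theorem 2.** *(i) For every such $u_0$ and every $t$, $\|\mathcal T^t\|\ge e^{H_t}$.*

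*(ii) For a residual set of such $u_0$ in the $H^1$ topology,*

$$\limsup_{t\to\infty}\frac1t\log E(u_t)=2\Lambda_{\max}(u_0).$$

*Proof.* (i) Complex conjugation turns $e^{-i\omega}$ into $e^{i\omega}$. Hence $\mathcal T_\omega^tw$ is a trigonometric polynomial in $\omega$. Its coefficient of $e^{-it\omega}$ is obtained by choosing the complex-linear part of (3) at every step. That coefficient is $Bw$, where

$$B=m_tR\cdots m_1R,\qquad m_s=e^{ia|u_s|^2}(1+ia|u_s|^2).$$

By Lemma 1(a), $\|\mathcal T^t\|\ge\sup_\omega\|\mathcal T^t_\omega\|\ge\|B\|$. It suffices to show that $\log\|B\|\ge\sum_s\langle\log|m_s|\rangle$. By uniform approximation, assume that the $m_s$ are nonvanishing trigonometric polynomials of degree at most $b$.

Follow the subspace $V_K$ through the factors of $B$. All its images lie in $V_{K+tb}$, with codimension $2tb$. The factors $R$ preserve volume. Consider multiplication by $m_s$ on one of these images, and choose an orthonormal basis $y_i$ that diagonalizes the compression of $|m_s|^2$. By Jensen's inequality, the logarithm of the Gram determinant is

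$$\sum_i\log\langle|m_s|^2|y_i|^2\rangle\ \ge\ \sum_i\langle|y_i|^2\log|m_s|^2\rangle\ \ge\ (2K+1)\langle\log|m_s|^2\rangle-O(1).$$

For the last step, complete the $y_i$ to an orthonormal basis of $V_{K+tb}$. The squared moduli of such a basis sum to $2(K+tb)+1$ at every point, and only $2tb$ vectors were added. So the error is independent of $K$.

The product of these Gram determinants is at most $\|B\|^{2(2K+1)}$. Letting $K\to\infty$ proves (i).

(ii) The inequality $\le$ follows from $u_t'=\mathcal T^tu_0'$. For rational $c$ and integer $l$, let $\mathcal Z_{c,l}$ be the closed set of normalized data with $E(u_t)\le le^{2ct}$ for all $t$. Remove the boundaries of all these sets, which form a meagre set.

Suppose a remaining point has $\limsup t^{-1}\log E(u_t)<2c$. Then some $\mathcal Z_{c,l}$ contains a ball of radius $2\delta>0$ around it. Lemma 1(b) with $\omega=0$ gives $\frac12\delta^2\|\mathcal T^t\|^2\le le^{2ct}$ for all $t$. Hence $\Lambda_{\max}\le c$. ∎

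To interpret the bound, put $I_t=t^{-1}\sum_{s=1}^t\langle|u_s|^4\rangle$. The Paley-Zygmund inequality, applied to the density $|u_s(\theta)|^2$ as a function of $(s,\theta)$, gives

$$\frac{H_t}{t}\ge\frac{\log(1+a^2/4)}{8I_t}.$$

Thus every finite-energy orbit has $\Lambda_{\max}>0$, unless $I_t\to\infty$. There is no threshold in $\alpha$. For generic data, either the energy grows exponentially along a sequence of times, or $I_t\to\infty$.

The summand in $H_t$ is a bounded, strictly positive function of the state. By Birkhoff's theorem, $\Lambda_{\max}>0$ almost everywhere for every invariant probability measure on the normalized states of $H^1$.

## VI. "Resonant" case

When $\tau=4\pi P/Q$, the map acts separately on each fiber of $Q$ equally spaced points. It was expected in [3] that the fiber map follows (1) for large $Q$.

Let $Q=2n+1$ be a prime that does not divide $P$, and normalize the fiber to mean density 1. The fiber map is then the grid map of Theorem 1. In Sec. IV the arithmetic of $\tau$ enters only through (9). Here $s_m$ is a complete Gauss sum, of modulus $\sqrt Q$ at every grid point for $1\le m<Q$. So (9) holds with $q=n$.

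Consequently the law $\|\mathcal T^tw_0\|^2=e^{2\Lambda t}(1+O(Q^{-1/3}))$ holds for the fiber map, uniformly in $P$, with the probability and on the time interval stated in Theorem 1.

## VII. Concluding remarks

Formula (1) is the exact growth rate of energy and of typical perturbations of a broadband state, but it is not the maximal rate of the infinite-dimensional map. The faster perturbations need a carrier frequency far above the bandwidth, which is unavailable on a grid that the state already fills. Their rate $\operatorname{arcsinh}2|a|$ also exceeds the largest plane-wave exponent $\operatorname{arcsinh}|a|$ of [3]. The factor 2 is the Gaussian moment $\mathbb E|z|^4$ in (5).

The exact laws are proved on a time interval that grows with $n$. They do not give the limit $t\to\infty$ for one fixed state, and $\Lambda_*$ is not shown to be the largest possible rate. Theorem 2 does hold for all times. It reduces exponential energy growth for generic finite-energy data to excluding $I_t\to\infty$, which is not done here.
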